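\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\CI}{\mathsf{CI}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\res}{{\restriction}}

\begin{document}

\title[The strength of club isomorphisms]{The consistency strength of club isomorphisms on higher Aronszajn trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the consistency strength of the assertion that all normal countably closed $\omega_2$-Aronszajn trees are club isomorphic. Together with \textsf{CH} it is equiconsistent with a weakly compact cardinal; Krueger had obtained it from an ineffable cardinal. Together with \textsf{GCH} it is strictly stronger, and is equiconsistent with a cardinal which is indescribable for transfinite iterations of second order definability. Both results hold at the successor of any regular uncountable cardinal.
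\end{abstract}

\maketitle

Abraham and Shelah \cite{AS} showed that there can be just one normal $\omega_1$-Aronszajn tree up to club isomorphism. For a regular uncountable cardinal $\mu$, let $\CI(\mu)$ be the statement that $\mu^{<\mu}=\mu$ and any two normal $\mu$-closed $\mu^+$-Aronszajn trees are club isomorphic. Krueger \cite{K} forced $\CI(\omega_1)$ from an ineffable cardinal. Its consequence that all $\omega_2$-Aronszajn trees are special needs only a weakly compact cardinal, by Laver and Shelah \cite{LS}. In both models $2^{\omega_1}>\omega_2$. Asper\'o and Golshani \cite{AG} have announced a model of \textsf{GCH} in which all $\omega_2$-Aronszajn trees are special, again from a weakly compact cardinal; we make no use of that work. The known lower bound for all of these statements is a weakly compact cardinal \cite{SS}.

In this paper we find the exact strength of $\CI(\mu)$, with and without \textsf{GCH}.

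\begin{thmA}
Let $\kappa>\mu$ be weakly compact and $\theta^\kappa=\theta$. Some $\mu$-closed $\kappa^+$-c.c.\ poset forces $\kappa=\mu^+$, $2^\mu=\theta$, and $\CI(\mu)$. Conversely, $\CI(\mu)$ implies that $\mu^+$ is weakly compact in $L$.
\end{thmA}

One would like to allow $\theta=\kappa$ here. That is impossible. The right hypothesis for this case is a property which we call hyperindescribability (Definition \ref{hyper}). It implies $\Pi^1_n$-indescribability for all $n$, and follows from $\Pi^2_1$-indescribability.

\begin{thmB}
Assume \textsf{GCH} and let $\kappa>\mu$ be hyperindescribable. Some $\mu$-closed $\kappa^+$-c.c.\ poset forces $\kappa=\mu^+$, \textsf{GCH}, and $\CI(\mu)$. Conversely, if $\CI(\mu)$ holds and $2^\mu=\mu^+$, then $\mu^+$ is hyperindescribable in $L$.
\end{thmB}

The proof of Theorem A follows the plan of \cite{LS} and \cite{K}, which separates pairs of conditions having the same trace on a model. Related arguments appear in \cite{BG} and \cite{BKMV}, and our side conditions resemble those of \cite{BKMV}. The new point is that a form of properness is a $\Pi^1_1$ statement, and reflecting it does the work of ineffability. The forcing for Theorem B draws on Jensen's fast clubs \cite{DJ} and on Shelah's promises and towers of models \cite[Chapter V]{Sh}. Its new feature is that initial segments of the isomorphisms must be supplied by sufficiently late stages of a preparatory iteration. We leave open whether $\CI(\omega_1)$ and $\CI(\omega_2)$ can hold together.

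\bigskip

Sections 1 and 2 contain preliminaries on large cardinals and trees. Theorem A is proved in Sections 3 and 4. The model for Theorem B is defined in Section 5, and the main fact about it, distributivity, is proved in Sections 6 and 7. Sections 8 and 9 establish the lower bound in Theorem B.

\section{Chains of models and indescribable cardinals}

Throughout, $\mu<\kappa$ are regular and uncountable, and $\chi$ is a large enough regular cardinal. A set is \emph{small} if it has size less than $\mu$. A poset is \emph{$\mu$-closed} if small descending sequences have lower bounds, and \emph{$\mu$-complete} if they have greatest lower bounds, which we call \emph{limits}. Equivalent conditions are identified.

Let $\kappa$ be inaccessible. A \emph{chain} in $H(\chi)$ or in $H(\kappa^+)$ is a continuous increasing sequence $\langle N_\lambda:\lambda<\kappa\rangle$ of elementary substructures of size less than $\kappa$, with $\kappa\in N_0$ and $N_\lambda\in N_{\lambda+1}$. Call $\lambda$ \emph{suitable} if $\lambda>\mu$ is inaccessible and $N_\lambda\cap\kappa=\lambda$. Then $N_\lambda$ has size $\lambda$, is closed under sequences of length less than $\lambda$, and includes each of its members of size less than $\kappa$. By pressing down, a function which picks a member of $N_\lambda$ for stationarily many suitable $\lambda$ is constant on a stationary set.

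If $\kappa$ is weakly compact, the sets on which true $\Pi^1_1$ statements about $V_\kappa$ reflect generate a proper normal filter, the \emph{weakly compact filter}. It contains the set of suitable $\lambda$. See \cite[Section 6]{Kan}.

Given a cardinal $\lambda$, a formula $\psi$, and $y\in H(\lambda^+)$, define $R^\lambda_{\psi,y}\subseteq\lambda^+\times H(\lambda^+)$ by recursion on $\xi$:
$$
(\xi,x)\in R^\lambda_{\psi,y}\iff
\big(H(\lambda^+),\in,R^\lambda_{\psi,y}\cap(\xi\times H(\lambda^+))\big)\models\psi(\xi,x,y).
$$

\begin{definition}\label{hyper}
An inaccessible $\kappa$ is \emph{hyperindescribable} if for every $\psi$, every chain in $H(\kappa^+)$, and every $y\in N_0$, there are stationarily many suitable $\lambda$ such that, letting $\pi$ be the transitive collapse of $N_\lambda$, for all $\xi,x\in N_\lambda$,
$$
(\xi,x)\in R^\kappa_{\psi,y}\iff(\pi(\xi),\pi(x))\in R^\lambda_{\psi,\pi(y)}.
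$$
\end{definition}

This is a variant of Cody's indescribability for infinitary formulas \cite{Cody}. Formulas $\psi$ which ignore the predicate yield $\Pi^1_n$-indescribability. A $\Pi^2_1$-indescribable cardinal is hyperindescribable, since it is a $\Pi^2_1$ statement that every solution of the recursion has prescribed values on $\bigcup_\lambda N_\lambda$.

A hyperindescribable cardinal remains so in $L$. Indeed, $H(\lambda^+)^L$ is uniformly definable in $H(\lambda^+)$, so a recursion of $L$ is also a recursion of $V$. Given a chain $\langle N'_\lambda\rangle$ of $L$, take a chain of $V$ which has it as an element. The union $N'$ is transitive and $N_\lambda\cap N'=N'_\lambda$ on a club, so the two collapses agree there. Thus Theorem B gives an equiconsistency.

\section{Trees}

In this section $\kappa=\mu^+$ and $\mu^{<\mu}=\mu$. We write $T(\gamma)$ for level $\gamma$ of $T$, $T\res A$ for the nodes with height in $A$, and $x\res\gamma$ for the node of height $\gamma$ at or below $x$. Two $\kappa$-trees are \emph{club isomorphic} if their restrictions to some club are isomorphic. A $\kappa$-tree is \emph{normal} if each node has extensions on all higher levels, each node has incomparable extensions, and nodes of limit height are determined by their predecessors. It is \emph{$\mu$-closed} if small chains have upper bounds, and \emph{special} if some map into $\mu$ is injective on chains.

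We use the following known results.
\begin{enumerate}
\item[(F1)] Normal $\kappa$-trees whose restrictions to some unbounded set of levels are isomorphic are club isomorphic \cite[Lemma 3.4]{K}.
\item[(F2)] There is a special $\kappa$-Aronszajn tree \cite{Sp}.
\item[(F3)] If $\square_\mu$ holds, or if $\kappa$ is not weakly compact in $L$, there is a nonspecial $\kappa$-Aronszajn tree \cite{SS}.
\item[(F4)] If $B\subseteq\kappa$ and $L[B\cap\delta]\models|\delta|\le\mu$ for all $\delta<\kappa$, then $\square_\mu$ holds in $L[B]$, and so in $V$ (\cite[Section 5]{J}; see also the exercises to \cite[Chapter IV]{D}).
\end{enumerate}

A normal $\mu$-closed $\kappa$-Aronszajn tree is \emph{standard} if its level $\gamma$ is $\{\gamma\}\times\mu$ and each node has $\mu$ immediate successors. In any normal $\mu$-closed $\kappa$-tree, each node has $\mu$ pairwise incomparable extensions, obtained by branching off a chain of length $\mu$. So if the tree is Aronszajn, its restriction to any thin enough club is isomorphic to a standard tree. Hence it suffices to verify $\CI(\mu)$ for standard trees.

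\begin{lemma}\label{star}
Every $\kappa$-Aronszajn tree has a strictly increasing map into a normal $\mu$-closed $\kappa$-Aronszajn tree. There is a special normal $\mu$-closed $\kappa$-Aronszajn tree.
\end{lemma}

\begin{proof}
Number each level of the given tree by ordinals below $\mu$, and send $x$ to the sequence of numbers of the nodes at or below $x$. The initial segments of these sequences form a $\kappa$-Aronszajn tree $S\subseteq{}^{<\kappa}\mu$. In the second assertion, take for $S$ a special tree of sequences as provided by (F2). Let $\bar S$ be the closure of $S$ under unions of small chains. Then $\bar S\setminus S$ is an antichain.

Let $S^*$ consist of the sequences of length less than $\kappa$ from $\mu\cup\{*\}$ which have fewer than $\mu$ stars and whose maximal star-free intervals are copies of members of $\bar S$. This is a normal $\mu$-closed $\kappa$-tree including $S$. Along a cofinal branch the order type of the set of stars would stabilize, yielding a cofinal branch of $S$. If $S$ is special, so is $\bar S$. We then specialize $S^*$ by recording the order type of the set of stars and the color of the final star-free interval.
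\end{proof}

\begin{corollary}\label{special}
If $\CI(\mu)$ holds, then every $\kappa$-Aronszajn tree is special, $\square_\mu$ fails, and $\kappa$ is weakly compact in $L$.
\end{corollary}

\begin{proof}
As in \cite[Theorem 3.8]{K}, every normal $\mu$-closed $\kappa$-Aronszajn tree is special on a club of levels. It is therefore special, since the gaps of the club have size at most $\mu$. Apply Lemma \ref{star} and (F3).
\end{proof}

\section{The first forcing iteration}

In Sections 3 and 4, $\kappa$ is weakly compact and $\theta^\kappa=\theta$. Let $I$ be the set of regular cardinals in the interval $(\mu,\kappa)$. Conditions will be sets of \emph{atoms}, ordered by reverse inclusion. There are three kinds of atoms with \emph{coordinate} $\beta<\theta$:
\begin{itemize}
\item \emph{collapse atoms} $(\beta,\xi,i,\eta)$, where $\eta<\xi<\kappa$ and $i<\mu$;
\item \emph{level atoms} $(\beta,\gamma)$, where $\beta>0$ and $\gamma\in I$;
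\item \emph{pair atoms} $(\beta,x,y)$, where $\beta>0$ and $x,y\in\{\gamma\}\times\mu$ for some $\gamma\in I$.
\end{itemize}
For a set $p$ of atoms let $A_p(\beta):=\{\gamma:(\beta,\gamma)\in p\}$ and $f_p(\beta):=\{(x,y):(\beta,x,y)\in p\}$. Let $p\res a$ be the set of atoms of $p$ with coordinate in $a$.

By recursion on nonzero $\beta<\theta$ we choose $b_\beta\subseteq\beta$ and names $\dot T_\beta,\dot U_\beta$. A set $a$ is \emph{closed} if $0\in a$ and $b_\beta\subseteq a$ for all nonzero $\beta\in a$. Each $b_\beta$ will be closed and of size at most $\kappa$. Each of $\dot T_\beta,\dot U_\beta$ will be a $\p_{b_\beta}$-name which $\p_\beta$ forces to be a standard tree. Predecessors of the two nodes of a pair at $\beta$ are computed in $\dot T_\beta$ and $\dot U_\beta$ respectively.

\begin{definition}
For closed $a$, $\p_a$ consists of the sets $p$ of atoms with coordinates in $a$ such that:
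\begin{enumerate}
\item[(C1)] $p$ has fewer than $\mu$ collapse atoms and pair atoms, and its collapse atoms define $\eta$ as a partial function of $(\beta,\xi,i)$;
\item[(C2)] fewer than $\mu$ ordinals $\gamma$ occur as levels in level atoms of $p$, each in at most $\gamma$ atoms;
\item[(C3)] for nonzero $\beta\in a$, the heights of the pairs in $f_p(\beta)$ lie in $A_p(\beta)$, and whenever $(x,y),(x',y')\in f_p(\beta)$ have heights at least $\gamma\in A_p(\beta)$,
$$
p\res b_\beta\Vdash\ x\res\gamma=x'\res\gamma\iff y\res\gamma=y'\res\gamma.
$$
\end{enumerate}
\end{definition}

Unions of small descending sequences are conditions. If $a\subseteq b$ are closed, $p\in\p_b$, and $r\le p\res a$ in $\p_a$, then $r\cup p\in\p_b$, by induction on coordinates. So $\p_a$ is a regular suborder of $\p_b$. Likewise $p\cup q$ is a condition if $p$ and $q$ agree at the coordinates which both use. So the $\Delta$-system lemma gives the $\kappa^+$-c.c. If $|a|\le\kappa$ then $|\p_a|=\kappa$. By downward absoluteness, $\p_a$ forces that $\dot T_\beta,\dot U_\beta$ are standard whenever $b_\beta\subseteq a\subseteq\beta$.

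We show in Section 4 that each $\p_\beta$, $\beta\le\theta$, preserves $\kappa$. Granting this, it forces $\kappa=\mu^+$ and $\mu^{<\mu}=\mu$, so the recursion can continue.

\begin{lemma}\label{addiso}
$\p_{\beta+1}$ forces that $\dot T_\beta$ and $\dot U_\beta$ are club isomorphic.
\end{lemma}

\begin{proof}
Any member of $I$ above $A_p(\beta)$ can be added to $A_p(\beta)$. By (C3), (F1), and symmetry, it suffices to show that any $x$ of height $\gamma\in A_p(\beta)$ can be added to the domain of $f_p(\beta)$.

Work in an extension by $\p_\beta$ below $p\res\beta$. Let $K$ be the set of $\delta\le\gamma$ in $A_p(\beta)$ such that $x\res\delta=x'\res\delta$ for some $(x',y')\in f_p(\beta)$, and for such $\delta$ put $y_\delta:=y'\res\delta$. By (C3) the $y_\delta$ are well defined and form a chain. If $\gamma\in K$, let $y:=y_\gamma$. Otherwise let $\delta^*:=\min(A_p(\beta)\setminus K)$. As $K$ is small, $\sup K<\delta^*$, so the chain has $\mu$ upper bounds on level $\delta^*$. Choose one which is not at or below any node in the range of $f_p(\beta)$, and extend it to $y$ of height $\gamma$. In both cases $(x,y)$ satisfies the equivalences in (C3). Extend $p\res\beta$ to force this, and add $(\beta,x,y)$.
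\end{proof}

\begin{proof}[Proof of Theorem A]
By the chain condition and $\theta^\kappa=\theta$, each pair of relations on $\kappa\times\mu$ in the final model has nice names which use a bounded set of at most $\kappa$ coordinates. There are $\theta$ candidates for such names. List each candidate cofinally often. Let $\dot T_\beta,\dot U_\beta$ name the pair listed at $\beta$ if it is a pair of standard trees in the extension by $\p_\beta$, and some pair of standard trees otherwise. A standard tree of the final model is standard in each intermediate model containing it, so $\CI(\mu)$ holds by Lemma \ref{addiso}. The collapse atoms add $\theta$ subsets of $\mu$, and counting names gives $2^\mu=\theta$. The converse is Corollary \ref{special}.
\end{proof}

\section{Preservation of $\kappa$}

By the chain condition it suffices to treat $\p_a$, where $a$ is a closed set of size at most $\kappa$ on which the iteration has been defined. Fix such an $a$, and a chain in $H(\chi)$ whose first model contains all of these data. ``Almost all'' refers to the weakly compact filter, and $\delta,\lambda,\nu$ are suitable. Let $\beta$ range over $a\setminus\{0\}$ and $\alpha$ over $(a\setminus\{0\})\cup\{\theta\}$, and write $\p^\alpha:=\p_{a\cap\alpha}$. We always take $\lambda$ large enough that $\alpha\in N_\lambda$. In $\p^\alpha$ let
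$$
m_\lambda:=\{(\beta,\lambda):\beta\in N_\lambda\cap\alpha\}.
$$
If $p\in\p^\alpha\cap N_\lambda$, then $p\cup m_\lambda$ is a condition. For every $p$, the \emph{trace} $p\cap N_\lambda$ has size less than $\lambda$ by (C2), so it belongs to $N_\lambda$. Pairs and nodes of height at least $\lambda$ are called \emph{high}.

\begin{definition}
A condition $p\le m_\lambda$ is \emph{$\lambda$-ready} if for all $\beta\in N_\lambda\cap\alpha$:
\begin{enumerate}
\item[(R1)] if $f_p(\beta)\ne\emptyset$, then $A_p(\beta)\cap\lambda\neq\emptyset$;
\item[(R2)] for high $(x,y)\in f_p(\beta)$ and $\gamma\in A_p(\beta)\cap\lambda$, $p\res\beta$ forces $(x\res\gamma,y\res\gamma)$ to be a particular member of $f_p(\beta)$;
\item[(R3)] for high $(x,y),(x',y')\in f_p(\beta)$, $p\res\beta$ forces that if $x,x'$ differ on level $\lambda$, then they differ on a level in $A_p(\beta)\cap\lambda$.
\end{enumerate}
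A \emph{$\lambda$-matched pair} is a pair of $\lambda$-ready conditions with the same trace. A \emph{residue} of $p$ is an $s\in\p^\alpha\cap N_\lambda$ all of whose extensions in $N_\lambda$ are compatible with $p$. Let $\Phi(\alpha,\lambda)$ say that every $\lambda$-matched pair in $\p^\alpha$ has a common residue.
\end{definition}

Being ready and being matched are preserved by limits. By (R3) and (C3) we have the following.
\begin{enumerate}
\item[($\dagger$)] If $p$ is $\lambda$-ready, $\beta\in N_\lambda\cap\alpha$, and $\gamma<\lambda$ lies above $A_p(\beta)\cap\lambda$, then the pairs of $f_p(\beta)$ satisfy the equivalence in (C3) at $\gamma$.
\end{enumerate}

\begin{lemma}
The $\lambda$-ready conditions are dense below $m_\lambda$.
\end{lemma}

\begin{proof}
Let $\beta\in N_\lambda$ and $f_p(\beta)\neq\emptyset$. The trees are normal and $\cf(\lambda)$ is forced to be $\mu$. So after extending $p\res\beta$, there is $\gamma\in I\cap\lambda$ above $A_p(\beta)\cap\lambda$ such that the nodes occurring in $f_p(\beta)$ which differ on level $\lambda$ are forced to differ on level $\gamma$. Since $\lambda\in A_p(\beta)$, we may add $(\beta,\gamma)$. Now decide the projections mentioned in (R2) and add them. This secures (R1)--(R3) at $\beta$. Each instance of these requirements concerns finitely many atoms, and stays true once it is true. So treat all relevant $\beta$ in turn, and repeat $\omega$ times.
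\end{proof}

\begin{lemma}\label{residues}
Assume $\Phi(\alpha,\lambda)$, and let $p,q\le m_\lambda$.
\begin{enumerate}
\item If $s\in N_\lambda$ is compatible with $p$, then $p$ has a residue $t\le s$ which includes the trace of $p$.
\item If $p,q$ have a common residue, then $(p,q)$ extends to a $\lambda$-matched pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a ready $p'\le p,s$. The pair $(p',p')$ has a residue $t_0$. Some condition includes $t_0\cup(p'\cap N_\lambda)$, so some $t\in N_\lambda$ does.

(2) Let $s_n$ be a common residue of $p_n,q_n$. Take a ready $p_{n+1}\le p_n,s_n$, and a residue $t\le s_n$ of it as in (1). Then take a ready $q_{n+1}\le q_n,t$, and a residue $s_{n+1}\le t$ of it as in (1). The traces of the two sequences are interleaved, so the limits are matched.
\end{proof}

A $\lambda$-matched pair $(p,q)$ is \emph{separated} if the following holds for every $\beta\in N_\lambda\cap\alpha$ and each of the two trees at $\beta$. For every high node $x'$ of that tree occurring in $f_q(\beta)$, there is a small set $Z(x')$ of nodes of height less than $\lambda$ such that:
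\begin{itemize}
\item $q\res\beta$ forces every member of $Z(x')$ to be below $x'$;
\item for every high node $x$ of that tree occurring in $f_p(\beta)$, $p\res\beta$ forces some member of $Z(x')$ not to be below $x$.
\end{itemize}
Fix such sets. The \emph{type} of $(p,q)$ consists of the trace and the set of all triples $(\beta,j,Z(x'))$, where $j<2$ indicates the tree. The type belongs to $N_\lambda$.

\begin{lemma}\label{separate}
Suppose that for each $\beta<\alpha$, $\Phi(\beta,\lambda)$ holds for almost all $\lambda$. Then for almost all $\lambda$, every $\lambda$-matched pair in $\p^\alpha$ extends to a separated one.
\end{lemma}

\begin{proof}
Fix $\beta$ and one of its trees. As the tree is forced to be Aronszajn, there are no $s\in\p^\beta$ and $B\subseteq\p^\beta\times(\kappa\times\mu)$ such that:
\begin{enumerate}
\item[(i)] for each level, densely many $t\le s$ have $(t,z)\in B$ for some $z$ on that level;
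\item[(ii)] if $(t_0,z_0),(t_1,z_1)\in B$, then every $u\le t_0,t_1$ forces $z_0,z_1$ to be comparable.
\end{enumerate}
This is $\Pi^1_1$ in codes for $\p^\beta$ and for its forcing relation on statements about the tree order. By normality, for almost all $\lambda$ and all $\beta\in N_\lambda\cap\alpha$, we have $\Phi(\beta,\lambda)$, and there are no such $s,B$ for $\p^\beta\cap N_\lambda$ and the levels below $\lambda$. Fix such $\lambda$ and $\beta$.

Let $(p,q)$ be matched in $\p^\beta$, with common residue $s$, and let $x,x'$ be high. Let $B$ be the set of $(t,z)\in N_\lambda$ such that $t\le s$ is a residue of an extension of $p$ forcing $z<x$. Lemma \ref{residues}(1) gives (i), so (ii) fails. Take a counterexample, with witnesses $p_0,p_1\le p$, where the height $\gamma$ of $z_0$ is at most that of $z_1$. Extend $u$ in $N_\lambda$ to decide $z_1\res\gamma$ as a node other than $z_0$. Extend $p_1$ below $u$, and then extend $u$ to a residue of the new $p_1$. Similarly extend $q$ and $u$ so that $q$ decides $x'\res\gamma$. Now $p_0,p_1,q$ have a common residue, and some $p_j$ decides $x\res\gamma$ differently from the value which $q$ gives to $x'\res\gamma$. By Lemma \ref{residues}(2), $(p_j,q)$ extends to a matched pair.

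Given a matched pair in $\p^\alpha$, apply this to its restriction to $\beta$ and put back the other atoms. The result is matched. Handle all triples $(\beta,x,x')$ arising from the pair in turn, and repeat $\omega$ times.
\end{proof}

\begin{lemma}\label{amalgam}
Let $\delta\le\lambda<\nu$. Suppose that $(p,q')$ is separated at $\lambda$, $(p',q)$ is separated at $\nu$, the two pairs have the same type, this type is in $N_\delta$, and $p\in N_\nu$. Then $r:=p\cup q\cup m_\delta$ is a condition.
\end{lemma}

\begin{proof}
By ($\dagger$), $p\cup m_\delta$ is a condition. It is a subset of $N_\nu$ and includes $q\cap N_\nu$. This gives (C1), and (C2) is clear. We check (C3) by induction on $\beta$.

If $\beta\notin N_\nu$, only $q$ has atoms at $\beta$. Let $\beta\in N_\nu$. Then $A_r(\beta)\cap\nu=A_{p\cup m_\delta}(\beta)$, so any two pairs from $p$ satisfy (C3). It remains to compare a pair $(x',y')\in f_q(\beta)$ of height at least $\nu$ with another pair $(x,y)$, at a level $\gamma\in A_r(\beta)$. By (R1), $\beta$ occurs in the common trace. So $\beta\in N_\delta$ and $A_r(\beta)\cap\delta=A_q(\beta)\cap\nu$.

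Suppose that $(x,y)$ also has height at least $\nu$. Then either $\gamma\in A_q(\beta)$, or $\delta\le\gamma<\nu$ and ($\dagger$) applies to $q$. Otherwise $(x,y)\in f_p(\beta)$. If $\gamma<\delta$, then by (R2) the projection of $(x',y')$ to $\gamma$ is in the common trace, hence in $p$, and we use (C3) for $p$. If $\gamma\ge\delta$, then $(x,y)$ has height at least $\lambda$. The set $Z(x')$ is also attached to a high node of $q'$, so one of its members is forced to be below $x'$ and not below $x$. That member has height less than $\delta$. So $x\res\gamma\ne x'\res\gamma$ is forced, and likewise $y\res\gamma\ne y'\res\gamma$.
\end{proof}

\begin{proposition}
For every $\alpha$:
\begin{enumerate}
\item if $D\subseteq\p^\alpha$ is dense open, then $D\cap N_\lambda$ is predense below $m_\lambda$ for almost all $\lambda$;
\item $\Phi(\alpha,\lambda)$ holds for almost all $\lambda$.
\end{enumerate}
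Consequently $\p_a$ preserves $\kappa$.
\end{proposition}

\begin{proof}
We use induction on $\alpha$, so Lemma \ref{separate} is available.

(1) Otherwise, for stationarily many $\lambda$ there is a separated pair $(p_\lambda,q_\lambda)$ of members of $D$ which are incompatible with everything in $D\cap N_\lambda$. Find $\lambda<\nu$ with the same type and with $p_\lambda\in N_\nu$. By Lemma \ref{amalgam}, $q_\nu$ is compatible with $p_\lambda\in D\cap N_\nu$, a contradiction.

(2) By (1), for every dense open $D$ there are unboundedly many suitable $\delta$ such that $D\cap N_\delta$ is predense below $m_\delta$. Identify $\p^\alpha$ with $\kappa$. This statement is then $\Pi^1_1$ in the ordering and the set of all $(\delta,d)$ such that $d\subseteq\p^\alpha\cap N_\delta$ is predense below $m_\delta$ in $\p^\alpha$. So almost all $\lambda$ have the following property: for every dense open subset $D$ of $\p^\alpha\cap N_\lambda$, there are unboundedly many suitable $\delta<\lambda$ with $D\cap N_\delta$ predense below $m_\delta$ in $\p^\alpha$.

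If (2) fails, then stationarily many such $\lambda$ carry a separated pair $(p_\lambda,q_\lambda)$ with no common residue. Let $D^0_\lambda$ and $D^1_\lambda$ be the sets of conditions in $N_\lambda$ incompatible with $p_\lambda$ and with $q_\lambda$ respectively. Their union is dense open in $\p^\alpha\cap N_\lambda$. Choose $\delta<\lambda$ as above for this union, with the type in $N_\delta$. By pressing down, find $\lambda<\nu$ with $p_\lambda\in N_\nu$ which give the same type, the same $\delta$, and the same sets $D^0\cap N_\delta$ and $D^1\cap N_\delta$. The condition $p_\lambda\cup q_\nu\cup m_\delta$ is compatible with a member of one of these two sets. But that member is in $D^0_\lambda$ or in $D^1_\nu$, a contradiction.

Finally, let $\dot g$ name a function from $\mu$ to $\kappa$, and let $p\in\p_a$. Choose $\lambda$ with $p\in N_\lambda$ which satisfies (1) for the $\mu$ dense sets deciding values of $\dot g$. Then $p\cup m_\lambda$ forces that $\dot g$ is bounded.
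\end{proof}

\section{The second forcing iteration}

In Sections 5--7, \textsf{GCH} holds and $\kappa$ is hyperindescribable. Let $\langle\R_\zeta,\dot\K_\zeta:\zeta<\kappa\rangle$ be an iteration with small supports of $\mu$-complete posets, in which every name in $V_\kappa$ for such a poset is used cofinally often. Its limit $\R_\kappa$ is $\mu$-complete and $\kappa$-c.c. Let $G$ be generic for it, $W:=V[G]$, and $W_\zeta:=V[G\cap\R_\zeta]$. In $W$ we have \textsf{GCH} and $\kappa=\mu^+$, and each $\mu$-complete poset in $H(\kappa)$ is $\K_\zeta$ for unboundedly many $\zeta$. Write $G(\zeta)$ for the generic filter on $\K_\zeta$.

Let $T,U$ be standard trees in an extension of $W$ with no new $\mu$-sequences. Suppose that $f:T\res c\to U\res c$ is an isomorphism, $\delta\in c$, and $\delta'>\delta$. A set $b\subseteq T(\delta')\times U(\delta')$ is \emph{over $f$ at $\delta$} if $f(x\res\delta)=y\res\delta$ for all $(x,y)\in b$. It \emph{fits at $\delta$} if, in addition, distinct pairs in $b$ have distinct projections to level $\delta$.

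\begin{definition}
A \emph{stem} consists of a closed bounded set $c\subseteq\kappa$ containing $0$, an isomorphism $f:T\res c\to U\res c$ which is the identity on level $0$, and \emph{pointers} $\zeta(\delta)<\kappa$ for the points $\delta\in c$ described below. Its \emph{height} is $\max c$.
\begin{enumerate}
\item[(S1)] Suppose that $\delta$ is the successor of $\delta^-$ in $c$. Then the poset of small partial injections from $T(\delta)$ to $U(\delta)$ which are over $f$ at $\delta^-$ lies in $W_{\zeta(\delta)}$, and $f\res T(\delta)$ is generic for it over $W_{\zeta(\delta)}$.
\item[(S2)] Suppose that $\delta$ is a limit point of $c$ of cofinality $\mu$, and let $\zeta=\zeta(\delta)$. Each $k\in\K_\zeta$ is a tuple whose last entry $b_k$ is a small subset of $T(\delta)\times U(\delta)$. There is a cofinal map $h:G(\zeta)\to c\cap\delta$ such that $h(k)$ and $b_k$ increase continuously along descending sequences in $G(\zeta)$. For $k\in G(\zeta)$, $b_k$ fits at $h(k)$, and every small $b\supseteq b_k$ which fits at $h(k)$ is $b_{k'}$ for some $k'\le k$ in $\K_\zeta$.
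\end{enumerate}
The poset $\q(T,U)$ consists of the pairs $(\sigma,E)$, where $\sigma$ is a stem and $E\subseteq\kappa$ is club. Let $(\sigma',E')\le(\sigma,E)$ if $\sigma'$ end-extends $\sigma$, $E'\subseteq E$, every new point $\delta$ is in $E$, and every new pointer satisfies $\zeta(\delta)\ge\min(E\setminus(\delta+1))$.
\end{definition}

In (S2), $b_k\subseteq f$ for all $k\in G(\zeta)$, by normality. The values of $f$ at limit points of $c$ are determined by the other values, and we do not record them in the stem. Since the trees are normal and $\mu$-closed, $\q(T,U)$ is $\mu$-complete: take the union of the stems, add the supremum, and intersect the clubs. Conditions with the same stem are compatible.

\begin{lemma}\label{onestep}
Let $(\sigma,E)$ have height $\delta$, let $\delta'>\delta$ be in $E$, and let $b$ be a small partial injection on level $\delta'$ which is over $f$ at $\delta$. Then $(\sigma,E)$ has an extension whose only new point is $\delta'$ and whose isomorphism includes $b$.
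\end{lemma}

\begin{proof}
Take a large $\zeta$ such that $\K_\zeta$ is the poset of (S1) below $b$. As the trees are standard, $\bigcup G(\zeta)$ is a bijection. Use it, with pointer $\zeta$.
\end{proof}

So $\q(T,U)$ adds a club isomorphism. In $W$, let $\langle\q_\alpha:\alpha\le\kappa^+\rangle$ be the iteration, with supports of size at most $\mu$, of posets $\q(\dot T_\gamma,\dot U_\gamma)$, where the names for standard trees are supplied by bookkeeping. It is $\mu$-complete. We use nice names for subsets of $H(\kappa)$ built from antichains of size at most $\kappa$, so $\q_\alpha\subseteq H(\kappa^+)$. A condition $p$ is \emph{determined} if $p\res\gamma$ decides the stem of $p(\gamma)$ for every $\gamma$.

\begin{proposition}\label{dist}
For $\alpha<\kappa^+$, the determined conditions are dense in $\q_\alpha$, and $\q_\alpha$ adds no $\mu$-sequences of ordinals.
\end{proposition}

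Determined conditions whose stems agree on their common support are compatible. So Proposition \ref{dist} and the $\Delta$-system lemma show that $\q_\alpha$ is $\kappa^+$-c.c.\ for $\alpha\le\kappa^+$. Hence $\q_{\kappa^+}$ adds no $\mu$-sequences and preserves \textsf{GCH}, and the bookkeeping can be arranged to catch all pairs of standard trees. This gives the first half of Theorem B.

We prove Proposition \ref{dist} by induction. Fix $\alpha<\kappa^+$, and assume that it holds below $\alpha$.

\begin{lemma}\label{good}
In $W$, every member of $H(\chi)$ belongs to some $N\prec H(\chi)$ of size $\mu$ with the following properties. The model $N$ is closed under small sequences and contains $G$ and the iteration up to $\alpha$. The ordinal $\lambda:=N\cap\kappa$ is inaccessible in $V$. The transitive collapse $\pi$ of $N$ maps into $W_\lambda$. The definition of the iteration, applied in $W_\lambda$ to $\lambda$ and the collapsed names, yields an iteration $\langle\s_\beta:\beta\le\pi(\alpha)\rangle$ such that:
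\begin{enumerate}
\item for $\gamma<\pi(\alpha)$, $\s_\gamma$ is $\lambda^+$-c.c., adds no $\mu$-sequences, and forces that the trees at $\gamma$ are standard $\lambda$-Aronszajn trees;
\item for $\beta\le\alpha$ in $N$, $\pi$ embeds $\q_\beta\cap N$ into $\s_{\pi(\beta)}$, preserves incompatibility, and sends maximal antichains of size at most $\kappa$ which lie in $N$ to maximal antichains.
\end{enumerate}
\end{lemma}

\begin{proof}
The posets $\q_\beta$ and their orderings are defined over $H(\kappa^+)^W$ by a recursion as in Section 1, whose parameter lists the preparatory iteration, $G$, and the tree names. We can make the recursion record finitely many further relations which are first order in the $\q_\beta$. Record compatibility, being a maximal antichain, density of the determined conditions, the existence of common refinements of $\mu$ maximal antichains, and that the trees are forced to be standard.

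Forcing with $\R_\kappa$ is definable over $H(\kappa^+)^V$. So there is a recursion over $H(\kappa^+)^V$ which records the conditions forcing a name into, or out of, each of these relations. Take in $V$ a chain in $H(\chi)$ containing names for all the data. Apply Definition \ref{hyper} to its trace on $H(\kappa^+)$, and let $N:=N_\lambda[G]$. By the $\kappa$-c.c., $N\cap V=N_\lambda$, the collapse of $N$ extends that of $N_\lambda$, and each recorded statement about a name in $N_\lambda$ is decided by a member of $G\cap\R_\lambda$. That member decides the collapsed statement in $\R_\lambda$ in the same way. This gives (1) and (2).
\end{proof}

Call such models \emph{good}. By elementarity $\R_\lambda$ has the same bookkeeping property as $\R_\kappa$, so Lemma \ref{onestep} applies to the iterands of $\s_{\pi(\alpha)}$.

\section{Preparation for distributivity}

Fix a good $N$, with $\lambda$ and $\s_\beta$ as above. In this section $\beta\le\pi(\alpha)$, and $\dot T_\gamma,\dot U_\gamma$ denote the collapsed names. We describe certain filters on $\s_\beta$ which are added by the preparatory iteration above $\lambda$.

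\begin{definition}
By recursion on $\beta$ we define \emph{threads} $t$ on $\beta$, sets $F(t)\subseteq\s_\beta$, and \emph{$\beta$-cells}. A thread on $\beta$ assigns an ordinal $t(\gamma)\in[\lambda,\kappa)$ to each $\gamma\le\beta$ which is a successor or has cofinality at least $\mu$. It is \emph{below $\xi$} if its values are. Its restriction to the ordinals $\le\gamma$ is written $t|\gamma$.

If $\beta$ is $0$ or a limit of cofinality less than $\mu$, then $t$ is a thread if every $t|\gamma$, $\gamma<\beta$, is. In this case $F(t):=\{p:\forall\gamma<\beta\ \ p\res\gamma\in F(t|\gamma)\}$.

For other $\beta$, a $\beta$-cell is a $\mu$-complete poset of tuples $k=(\gamma_k,t_k,p_k,\ldots)$. Here the \emph{base} $\gamma_k$ is less than $\beta$, $t_k$ is a thread on $\gamma_k$, and the \emph{tail} $p_k\in\s_\beta$ satisfies $p_k\res\gamma_k\in F(t_k)$. An extension of $k$ extends $t_k$ and strengthens $p_k$. A limit has the supremum of the bases and the limit of the tails. In addition:
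\begin{enumerate}
\item If $\beta$ is a limit, each $k$ has extensions with bases arbitrarily large below $\beta$. For every $p\le p_k$ with $p\res\gamma_k\in F(t_k)$, it has an extension with base $\gamma_k$ and tail $p$.
\item If $\beta=\gamma+1$, there are a thread $t'$ on $\gamma$, a condition $p_0$, and trees $T',U'$ which add a level $\lambda$ to the interpretations of $\dot T_\gamma,\dot U_\gamma$ by $F(t')$. The cell consists of all $(\gamma,t',p,T',U',b)$ such that $p\le p_0$, $p\res\gamma\in F(t')$, and $b\subseteq T'(\lambda)\times U'(\lambda)$ is small and fits at the top of the interpreted stem of $p(\gamma)$. It is ordered by strengthening $p$ and enlarging $b$. The pairs in $b$ are called \emph{commitments}, and are regarded as pairs of branches.
\end{enumerate}
Then $t$ is a thread on $\beta$ if $\K_{t(\beta)}$ is a $\beta$-cell whose threads are below $t(\beta)$, and $t|\gamma_k=t_k$ for all $k\in G(t(\beta))$. The tails of these $k$ generate $F(t)$.
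\end{definition}

A thread below $\xi$ belongs to $W_\xi$ and is recognized there as a thread, by induction on $\beta$. The goal of this section is the next result. Clause (2) above presupposes it at $\gamma$.

\begin{proposition}\label{generic}
For every thread $t$ on $\beta$, $F(t)$ is a $W_\lambda$-generic filter on $\s_\beta$.
\end{proposition}

We prove this together with the lemmas below by induction on $\beta$. So assume that all results of this section hold for smaller ordinals. Generic filters on the $\s_\gamma$ are closed under limits, and no small sequences are added. It follows that $F(t)$ is a filter: at small cofinality, build a common extension along a cofinal sequence.

Work in $W_\lambda$, and regard $\R_\xi/(G\cap\R_\lambda)$ as an iteration $\R_{[\lambda,\xi)}$ with small supports.

\begin{definition}
A \emph{label} on $\beta$ with \emph{bound} $\xi\le\kappa$ is a tuple $\ell=(r,\dot t,p,X)$ such that:
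\begin{enumerate}
\item $r\in\R_{[\lambda,\xi)}$ forces that $\dot t$ is a thread on $\beta$ below $\xi$, and $p\in\s_\beta$;
\item $X$ is a small closed subset of $\beta+1$ containing $0$ and $\beta$;
\item for consecutive $\gamma<\gamma'$ in $X$, $r$ decides $\dot t(\gamma')$ as some $\xi_\gamma$, and $r\res\xi_\gamma$ forces that $r(\xi_\gamma)$ has base $\gamma$ and tail $p\res\gamma'$;
\item if $\gamma$ is \emph{active}, meaning that $\gamma+1\in X$, then $p\res\gamma$ decides the stem of $p(\gamma)$.
\end{enumerate}
For labels on $\beta$ with the same bound, $\ell'\le\ell$ means that $r'\le r$, $r'\Vdash\dot t'=\dot t$, $p'\le p$, and $X'\supseteq X$.
\end{definition}

Note that $r$ forces $p\in F(\dot t)$, that the $\xi_\gamma$ increase, and that active ordinals lie in $X$. For active $\gamma$ let $\delta^\ell_\gamma$ be the height of the stem at $\gamma$. The \emph{height} of $\ell$ is the least $\delta^\ell_\gamma$, or $\lambda$ if nothing is active. For active $\gamma$, let $\ell\res\gamma$ be the label on $\gamma$ with bound $\xi_\gamma$ given by $r\res\xi_\gamma$, the thread of $r(\xi_\gamma)$, $p\res\gamma$, and $X\cap(\gamma+1)$. A \emph{datum} of $\ell$ at $\gamma$ is a triple $(\ell\res\gamma,\dot b,\dot E)$, where $r\res\xi_\gamma$ forces that $\dot b$ is the set of commitments of $r(\xi_\gamma)$, and $p\res\gamma$ forces that $\dot E$ is the club of $p(\gamma)$. Equivalent labels are identified.

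\begin{lemma}\label{labels}
\begin{enumerate}
\item A small descending sequence of labels has a limit. The same is true for labels on increasing ordinals whose components extend one another.
\item If $p'\le p_\ell$ has the same stems as $p_\ell$ at active coordinates, then $p'=p_{\ell'}$ for some $\ell'\le\ell$.
\item Let $(\ell\res\gamma,\dot b,\dot E)$ be a datum and $\ell'\le\ell\res\gamma$. Replacing the part of $\ell$ below $\gamma$ by $\ell'$ gives an extension of $\ell$ with the same stems, clubs, and commitments from $\gamma$ on. If $p_{\ell'}$ forces $(\sigma,\dot E)\le p_\ell(\gamma)$ and $r_{\ell'}$ forces that $\dot b$ fits at the top of $\sigma$, we may also replace the stem at $\gamma$ by $\sigma$.
\item If $r\in\R_{[\lambda,\xi)}$ forces that $\dot t$ is a thread on $\beta$ below $\xi$ with $p\in F(\dot t)$, and $Y\subseteq\beta+1$ is small, then there is a label $(r',\dot t,p',X)$ with bound $\xi$ such that $r'\le r$, $p'\le p$, and $Y\subseteq X$.
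\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the limits of the $r_i$ and of the $p_i$, and the closure $X$ of $\bigcup_i X_i$. If $\gamma<\gamma'$ are consecutive in $X$, then $\gamma'$ is eventually in $X_i$, and its predecessors there have supremum $\gamma$. Now use the continuity of bases and tails in the cell for $\gamma'$.

(2), (3) Let $p'$ be the intended condition of $\s_\beta$. Go through the consecutive pairs $\eta<\eta'$ of $X$ in order, strengthening the tail in the corresponding cell to $p'\res\eta'$. This is allowed, because the part already built forces $p'\res\eta\in F(\dot t|\eta)$, and the commitments still fit.

(4) Use induction on $\beta$. At small cofinality, apply the inductive hypothesis along a cofinal sequence and use (1). Otherwise extend $r$ so that it decides $\dot t(\beta)=\xi'$, and $r(\xi')$ has tail below $p$ and base at least $\sup(Y\cap\beta)$. Extend $r\res\xi'$ to decide the base $\gamma$ and the tail $p_1$. Let it also force into $F(\dot t|\gamma)$ some $p_2\le p_1\res\gamma$ which decides the stem of $p_1(\gamma)$. Apply the inductive hypothesis to $p_2$ with bound $\xi'$, and strengthen the tail accordingly.
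\end{proof}

A condition $q\in\s_\beta$ is a \emph{residue} of $\ell$ if for every $q'\le q$ there is $\ell'\le\ell$ with $p_{\ell'}\le q'$. We will show that every label has a residue. This implies Proposition \ref{generic}: by Lemma \ref{labels}(4), densely many $r$ then force $F(\dot t)$ to meet any given dense open set.

\bigskip

Fix a label $\ell_0$ on $\beta$. Fix $M\prec H(\chi)$ of size $\lambda$ which includes $\lambda$, contains $\ell_0$ and the two iterations, and is closed under small sequences. Fix a bijection $e:\lambda\to M$. For a $W_\lambda$-generic $g\subseteq\s_\beta$, write $g_\gamma$ for its restriction to $\gamma$, and $g(\gamma)$, $c_\gamma$, $f_\gamma$ for the filter, club, and isomorphism added at $\gamma$.

By recursion on $\gamma<\beta$ we choose $\s_\gamma$-names for the following objects. In $W_\lambda[g_\gamma]$, take a continuous $\in$-increasing $\lambda$-sequence of elementary substructures of a large enough $H(\chi')$. They have size $\mu$ and include $\mu$. They contain $\gamma$, $e$, $\ell_0$, $G\cap\R_\lambda$, $g_\gamma$, and $\langle E_\eta:\eta<\gamma\rangle$. Those of nonlimit index are closed under small sequences. Let $E_\gamma$ be the club of their intersections with $\lambda$, and let $M_\gamma(\delta)$ be the first of them which contains $\delta$. As $\s_\gamma$ adds no $\mu$-sequences, elementarity gives:
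\begin{enumerate}
\item[($\ddagger$)] $M_\gamma(\delta)\cap H(\lambda)\subseteq W_\zeta$ whenever $\zeta\ge\min(E_\gamma\setminus(\delta+1))$.
\end{enumerate}

A label $\ell\in M$ on $\eta\le\beta$ is \emph{live} if $p_\ell\in g_\eta$ and, for every active $\gamma$, with stem $\sigma$:
\begin{enumerate}
\item[(L1)] $(\sigma,E_\gamma)\in g(\gamma)$;
\item[(L2)] $M\cap M_\gamma(\delta^\ell_\gamma)$ contains a datum of $\ell$ at $\gamma$.
\end{enumerate}
Limits of live labels are live, by the closure of the models. The set of live labels on $\gamma$ belongs to $M_\gamma(0)$. Intersecting the club of $p_{\ell_0}(\gamma)$ with $\dot E_\gamma$ at each active $\gamma$ gives a condition which forces that $\ell_0$ is live. So it suffices to prove the following.

\begin{lemma}\label{liveres}
A condition which forces a label on $\beta$ to be live is a residue of that label.
\end{lemma}

The proof takes the rest of the section. The inductive hypothesis is that this holds below $\beta$, for all choices of the objects just fixed. In particular every label on a smaller ordinal has a residue.

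\begin{lemma}\label{liveext}
Let $\gamma<\beta$, let $\ell$ be a live label on $\gamma$, let $D\in M$ be a set of labels which is dense open below $\ell$, and let $\delta<\lambda$. Then $\ell$ has a live extension in $D$ of height at least $\delta$.
\end{lemma}

\begin{proof}
Call a label viable if $g_\gamma$ contains a residue of it. By the inductive hypothesis $\ell$ is viable. Since all labels on $\gamma$ have residues, a density argument shows that for any viable $\ell'\le\ell$ and $q\in g_\gamma$ there is a viable $\ell''\le\ell'$ in $D$ with $p_{\ell''}\le q$. So the stems at the active coordinates of $\ell'$ can be made as high as we like. If $\ell'\in M$ we can take $\ell''\in M$, because $M[g_\gamma]$ is elementary and $M[g_\gamma]\cap W_\lambda=M$ by the chain condition.

Build in this way a descending sequence of viable labels $\ell_n\in M$. For $\eta$ active in $\ell_n$, make $\delta^{\ell_{n+1}}_\eta$ exceed $\delta$ and the $e$-index of a datum of $\ell_n$ at $\eta$. Make it also exceed the height of some $\sigma$ with $(\sigma,E_\eta)\in g(\eta)$, which exists by genericity. The limit satisfies (L1) and (L2).
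\end{proof}

Given a datum $(\ell\res\gamma,\dot b,\dot E)$, say that $\ell'\le\ell\res\gamma$ \emph{settles} $\delta$ if $r_{\ell'}$ decides the projection of $\dot b$ to level $\delta$, and $p_{\ell'}$ decides both trees through level $\delta$ and $\dot E$ through its first point above $\delta$. Such labels are dense open, by Lemma \ref{labels}(4).

Suppose that $p_\ell\in g$, that $\ell'$ is live and settles a point $\delta>\delta^\ell_\gamma$ of $c_\gamma$, and that the decided projection is included in $f_\gamma$. Let $\sigma$ be the generic stem at $\gamma$ through level $\delta$. Whether $(\sigma,\dot E)\le p_\ell(\gamma)$ depends only on what $p_{\ell'}$ decides, so Lemma \ref{labels}(3) applies. We call this \emph{raising $\gamma$ to $\delta$ by $\ell'$}. The $\s_\beta$-component of the new label is still in $g$.

\begin{lemma}\label{step}
Let $\ell$ be live on $\beta$. For active $\gamma$, let $\delta'_\gamma$ be the next point of $c_\gamma$ after $\delta^\ell_\gamma$, and let $Z_\gamma$ be a small set of nodes of height $\delta'_\gamma$. Then $\ell$ has a live extension in which each such $\gamma$ has height at least $\delta'_\gamma$, and which forces the commitments of $\ell$ at $\gamma$ to avoid $Z_\gamma$. If $\ell$ has an active coordinate, the extension has greater height than $\ell$.
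\end{lemma}

\begin{proof}
Treat the active $\gamma$ of $\ell$ in increasing order, taking limits at limit stages. On reaching $\gamma$, we maintain that the current restriction $\ell'$ to $\gamma$ is live and lies in $M_\gamma(\delta^\ell_\gamma)$. Let $\dot b,\dot E$ be as in (L2).

Let $\dot x$ name a branch occurring in $\dot b$. Every live extension of $\ell'$ has two live extensions which send $\dot x$ through different nodes of some level. Otherwise Lemma \ref{liveext} would produce a cofinal branch of a standard tree in $W_\lambda[g_\gamma]$. So for any two such names $\dot x,\dot x'$, any two live extensions of $\ell'$ can be extended to live labels sending $\dot x$ and $\dot x'$, respectively, through different nodes of one level. Decide the size of $\dot b$, fix a name for an enumeration of it, and handle all pairs of branches in turn. We see that every live extension of $\ell'$ has two live extensions which decide the projection of $\dot b$ to some level and share no node there, in either tree.

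Keep one of the two, split the other again, and continue for $\mu$ steps. This gives $\mu$ live extensions of $\ell'$, any two of which are disjoint in this sense. By elementarity we find such a family in $M_\gamma(\delta^\ell_\gamma)$. By (L1), the levels involved are then below $\delta'_\gamma$. Inside $M_\gamma(\delta'_\gamma)$, extend each member to a live label of height at least $\delta'_\gamma$ which settles $\delta'_\gamma$.

The decided projections are $\mu$ conditions of the poset in (S1), with pairwise disjoint domains and pairwise disjoint ranges. By ($\ddagger$) and (L1), the restriction of $f_\gamma$ to level $\delta'_\gamma$ is generic over a model containing their sequence. So it includes $\mu$ of them, and one of these avoids $Z_\gamma$. Raise $\gamma$ to $\delta'_\gamma$ by the corresponding label. Then (L1) and (L2) hold at $\gamma$.

If $\eta>\gamma$ is active in $\ell$, then $\gamma$ and $\delta^\ell_\gamma$ are in $M_\eta(\delta^\ell_\eta)$. Hence so are $\delta'_\gamma$ and the next point of $E_\gamma$ above it. That model therefore contains the label and the stem just used. As it is closed under small sequences, our assumption is maintained.
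\end{proof}

\begin{lemma}\label{high}
Every live label on $\beta$ has live extensions of height at least any given ordinal below $\lambda$.
\end{lemma}

\begin{proof}
Suppose not. Choose a live $\ell_*$ for which the least strict upper bound $\Delta<\lambda$ of the heights of its live extensions is minimal. Every live extension of $\ell_*$ has the same bound. By Lemma \ref{step}, $\Delta$ is a limit ordinal. Since limits of live labels are live, $\cf(\Delta)=\mu$.

Define the \emph{sweep} of a live label $\ell$ as follows. Go in order through its active $\gamma$ with $\delta_\gamma^\ell<\Delta$, taking limits at limit stages. At $\gamma$, take the $e$-least live extension of the current restriction to $\gamma$ which settles $\Delta$ and has height at least $\Delta$. Let $b^\ell_\gamma$ be the projection which it decides. If $\Delta\in c_\gamma$ and $b^\ell_\gamma\subseteq f_\gamma$, raise $\gamma$ to $\Delta$. Otherwise the sweep fails.

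Everything done before the test at $\gamma$ is definable in $W_\lambda[g_\gamma]$ from $\Delta$, a datum of $\ell$ at $\gamma$, and members of $M_\gamma(0)$. So (L2) is maintained at every active coordinate, and a sweep which does not fail ends in a live label of height at least $\Delta$. Thus the sweep of every live $\ell\le\ell_*$ fails.

Call an active $\gamma$ \emph{pending} in $\ell$ if $\delta_\gamma^\ell<\Delta$ and $\Delta$ is a limit point of $c_\gamma$. Then $\ell$ has a datum at $\gamma$ with $e$-index below $\Delta$. Let $\zeta_\gamma$ be the pointer at $\Delta$ in the generic stem at $\gamma$. Let $B_\gamma$ be the partial function on $\omega$-sequences from $\Delta$ which, given the indices of the data at $\gamma$ of a descending sequence with limit $\ell'$, returns $b_\gamma^{\ell'}$ if the sweep gets that far. It is computed from the data alone, so $B_\gamma\in M_\gamma(\Delta)$. By ($\ddagger$) and (L1),
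$$
B_\gamma\in W_{\zeta_\gamma}.
$$
If $\eta<\gamma$ are both pending, then $\zeta_\eta\in M_\gamma(\Delta)$, and so $\zeta_\eta<\zeta_\gamma$.

We now argue in $V$. Fix $(s_0,q_0)\in\R_\lambda*\dot\s_\beta$ which forces the situation above, for a particular $\Delta$. We build a descending sequence $(s_n,q_n)$, and names for a descending sequence of live labels $\ell^n\le\ell_*$.

Given $(s_n,q_n)$ and $\ell^n$, let $(s_{n+1},q_{n+1})$ decide the active coordinates of $\ell^n$, their heights, and which of them are pending. For each pending $\gamma$, let it also decide the index $i^n_\gamma<\Delta$ of a datum, the ordinal $\zeta_\gamma$, and an $\R_{\zeta_\gamma}$-name $\dot B_\gamma$ for $B_\gamma$. Keep the same name at later steps. Arrange further that it forces $h(s_{n+1}(\zeta_\gamma))\ge\delta^{\ell^n}_\gamma$, where $h$ is a fixed witness to (S2) at $\gamma$ and $\Delta$. Then let $\ell^{n+1}$ name a live extension of $\ell^n$ such that:
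\begin{enumerate}
\item[(a)] for pending $\gamma$, on the next level of $c_\gamma$ after $\delta^{\ell^n}_\gamma$, the commitments of $\ell^n$ avoid the projections of all nodes occurring in $b_{s_{n+1}(\zeta_\gamma)}$;
\item[(b)] for pending $\gamma$, $\delta^{\ell^{n+1}}_\gamma>h(s_{n+1}(\zeta_\gamma))$;
\item[(c)] for the other active $\gamma$ of $\ell^n$, $\delta^{\ell^{n+1}}_\gamma\ge\Delta$.
\end{enumerate}
Lemma \ref{step} gives (a). A further live extension whose height is close enough to $\Delta$ gives (b) and (c).

Let $(s,q)$ be the limit of the conditions, and let $\ell$ name the limit of the labels. Let $\Gamma$ be the set of $\gamma$ which are pending in $\ell^n$ for all large $n$. For $\gamma\in\Gamma$ let $\vec\imath_\gamma$ list the corresponding $i^n_\gamma$. These objects are in $V$. The condition $(s,q)$ forces that $\Gamma$ is the set of active coordinates of $\ell$ of height below $\Delta$, and that $h(s(\zeta_\gamma))=\delta^\ell_\gamma$ for $\gamma\in\Gamma$. It also forces that if $b^\ell_\gamma$ is defined, then both $b^\ell_\gamma$ and $b_{s(\zeta_\gamma)}$ fit at $\delta^\ell_\gamma$. By (a) their projections to that level are disjoint, so their union fits there as well.

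Define $s^*\le s$ by changing only the coordinates $\zeta_\gamma$, $\gamma\in\Gamma$. Let $s^*(\zeta_\gamma)$ name an extension $k$ of $s(\zeta_\gamma)$ with $b_k\supseteq\dot B_\gamma(\vec\imath_\gamma)$ if there is one, and $s(\zeta_\gamma)$ otherwise. This is legitimate because $\dot B_\gamma$ is an $\R_{\zeta_\gamma}$-name. By (S2), $(s^*,q)$ forces that whenever $b^\ell_\gamma$ is defined the first alternative holds, and therefore $b_\gamma^\ell\subseteq f_\gamma$. So it forces that the sweep of $\ell$ does not fail, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{liveres}]
Let $q'$ force that $\ell$ is live, and take $g$ containing $q'$. Choose descending sequences of conditions $u_n\in g$ and live labels $\ell^n$, starting from $q'$ and $\ell$, as follows. Let $u_{n+1}\le u_n,p_{\ell^n}$ decide the stems of $u_n$ at the active coordinates of $\ell^n$. By Lemma \ref{high}, let the height of $\ell^{n+1}$ exceed the heights of these stems. The limits $u$ and $\ell'$ lie in $W_\lambda$, and $u\le p_{\ell'}$. They have the same stems at the active coordinates of $\ell'$. By Lemma \ref{labels}(2), some extension of $\ell$ has $\s_\beta$-component $u\le q'$.
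\end{proof}

\section{Distributivity}

We return to $W$ and to the iteration $\q_\alpha$. For a good $N$ and $\beta\le\alpha$ in $N$, an \emph{$N$-thread on $\beta$} is a thread on $\pi(\beta)$ in the sense of Section 6. For such a $t$ let
$$
H(t):=\{p\in\q_\beta\cap N:\pi(p)\in F(t)\}.
$$
A \emph{master condition} for $t$ is a lower bound of $H(t)$ in $\q_\beta$. If $\q_\beta$ is $\kappa^+$-c.c., in particular if $\beta<\alpha$, then $H(t)$ is an $N$-generic filter, by Lemma \ref{good} and Proposition \ref{generic}. In that case a master condition forces $\tau\cap N=\pi(\tau)^{F(t)}$ for each nice name $\tau\in N$ for a subset of $H(\kappa)$.

\begin{lemma}\label{master}
Let $N$ be good and let $\gamma\le\beta\le\alpha$ be in $N$. Let $t$ be an $N$-thread on $\gamma$ with master condition $q$. Let $p\in\s_{\pi(\beta)}$ satisfy $p\res\pi(\gamma)\in F(t)$. Then $t$ extends to an $N$-thread $t'$ on $\beta$ such that $p\in F(t')$ and $t'$ has a master condition $q'$ with $q'\res\gamma\le q$.
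\end{lemma}

\begin{proof}
We use induction on $\beta$, for all good $N$ at once. Assume $\gamma<\beta$.

\bigskip

\noindent Case 1: $\beta$ is a successor. By induction we may assume $\beta=\gamma+1$. Let $\dot E$ name the intersection of all clubs of $\kappa$ which have $\q_\gamma$-names in $N$. Extend $q$ to decide the first point $\zeta_0$ of $\dot E$ above $\lambda$, and to decide $\dot T_\gamma,\dot U_\gamma$ through level $\lambda$ as $T',U'$. Form the cell determined by $t,p,T',U'$. It is $\K_\zeta$ for some $\zeta>\zeta_0$ with $t$ below $\zeta$. Extend $t$ to $t'$ by the value $\zeta$.

Consider a member of the cell, with commitments $b$ and a stem of height $\delta$, and let $x\in T'(\lambda)$ be uncommitted. Choose an uncommitted $y\in U'(\lambda)$ above the image of $x\res\delta$. Apply Lemma \ref{onestep} in $W_\lambda[F(t)]$ at a level on which the nodes of $b\cup\{(x,y)\}$ have separated. This extends the given member to one which commits $(x,y)$. The same argument works for $U'$, and it shows that the heights can be made arbitrarily large below $\lambda$.

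So the union of the stems from $G(\zeta)$ induces a bijection from $T'(\lambda)$ to $U'(\lambda)$. Add the point $\lambda$ with pointer $\zeta$. The result $\sigma$ satisfies (S2), with $h(k)$ the height of the stem of $k$. Then $q^\frown(\sigma,\dot E)$ is a master condition for $t'$.

\bigskip

\noindent Case 2: $\beta$ is a limit of cofinality less than $\mu$. Apply the inductive hypothesis along a continuous cofinal sequence in $N$. At limit stages take unions of the threads and limits of the master conditions.

\bigskip

\noindent Case 3: $\cf(\beta)\ge\mu$. Let $N_0:=N$, $t^0:=t$, and $q^0:=q$. Given $N_n,t^n,q^n$, choose a good $N_{n+1}$ containing them. By the inductive hypothesis, choose an $N_{n+1}$-thread $t^{n+1}$ on $\gamma$ with $q^n\in H(t^{n+1})$ and with a master condition $q^{n+1}$.

For $\eta\in N\cap[\gamma,\beta)$, a \emph{tower} on $\eta$ is a sequence $\langle u^n:n<\omega\rangle$ such that $u^n\in N_{n+1}$ is an $N_n$-thread on $\eta$ extending $t^n$, and $H(u^{n+1})$ contains a master condition for $u^n$. The union of a small increasing sequence of towers is a tower. Indeed the unions of the threads are threads, so they give generic filters, and these filters contain common extensions of the earlier master conditions.

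We claim that a tower on $\eta$ extends to any larger $\eta'\in N\cap\beta$, and that its new first thread can be made to contain in its filter any given $p_0\in\s_{\pi(\eta')}$ with $p_0\res\pi(\eta)\in F(u^0)$. Consider the conditions $v\res\eta$, where $v$ is a master condition for some extension of $u^0$ to $\eta'$ whose filter contains $p_0$. By the inductive hypothesis they are dense below each master condition for $u^0$. This set is in $N_1$, so $H(u^1)$ meets it. Choose the extension and $v$ in $N_1$. Now repeat with $u^1$ and the image of $v$ under the collapse of $N_1$, and continue through all $n$. This proves the claim.

Consider the tuples $(\pi(\eta),u^0,p',\vec u)$, where $\vec u$ is a tower on $\eta$, $p'\le p$, and $p'\res\pi(\eta)\in F(u^0)$. Order them by extending the tower and strengthening $p'$. By the last two paragraphs they form a $\pi(\beta)$-cell in $H(\kappa)$. It is $\K_\zeta$ for some $\zeta$ above all of its threads. So $G(\zeta)$ gives an $N$-thread $t'$ on $\beta$ with $p\in F(t')$, together with coherent towers on cofinally many $\eta\in N\cap\beta$. Let $H$ be the union of all the filters $H(u^n)$ from these towers.

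For each such tower, choose master conditions $v^n_\eta\in H(u^{n+1})$ for $u^n$. They form a descending sequence, and for every $v\in H$ one of them is below $v\res\eta$. For $\xi<\sup(N\cap\beta)$, choose such an $\eta>\xi$, and let $q'(\xi)$ name the limit of the $v^n_\eta(\xi)$. The support of $q'$ is included in $\bigcup_n N_n$, so it has size at most $\mu$. By induction on $\xi$, $q'\res\xi$ is a condition below $v\res\xi$ for all $v\in H$. Each member of $H(t')$ has its support in $N$, and its restrictions to ordinals of $N\cap\beta$ are in $H$. So $q'$ is a master condition for $t'$. Finally $q\in H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dist}]
Let $p\in\q_\alpha$, and let $N$ be a good model containing $p$. Lemma \ref{master} gives an $N$-thread $t$ on $\alpha$ with $p\in H(t)$ and a master condition $q$. For $\gamma$ in the support of $p$, $q\res\gamma$ bounds an $N$-generic filter, so it decides the stem of $p(\gamma)$. Repeating this $\omega$ times and taking the limit gives a determined extension of $p$. Hence $\q_\alpha$ is $\kappa^+$-c.c. It follows that $H(t)$ is itself $N$-generic, so $q$ lies in every dense open set in $N$. Any $\mu$ dense open sets can be put into $N$.
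\end{proof}

\section{Fast clubs}

For the rest of the paper assume $\CI(\mu)$ and $\kappa=\mu^+=2^\mu$. We first show that club isomorphisms produce fast clubs. The last step of the argument is modeled on the passage from eventually different functions to dominating functions at successor cardinals \cite{H}.

\begin{lemma}\label{evade}
For each $\lambda<\kappa$ of cofinality $\mu$, let $\mathcal F_\lambda$ be a family of at most $\mu$ subsets of ${}^{<\lambda}\mu$. Suppose that for each $F\in\mathcal F_\lambda$:
\begin{enumerate}
\item the members of $F$ have distinct lengths, all of cofinality $\mu$;
\item for $\lambda'<\lambda$ of cofinality $\mu$, either $F\cap{}^{<\lambda'}\mu$ is in $\mathcal F_{\lambda'}$, or the lengths of its members are bounded below $\lambda'$.
\end{enumerate}
Then there is a normal $\mu$-closed $\kappa$-Aronszajn tree $U\subseteq{}^{<\kappa}\mu$ such that for all $y\in U(\lambda)$ and $F\in\mathcal F_\lambda$, $y\res\delta\notin F$ for all large enough $\delta<\lambda$.
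\end{lemma}

\begin{proof}
The nodes will be injective sequences with nonstationary range, so there will be no cofinal branch. At successor levels take all injective one-point extensions. At limit levels of cofinality less than $\mu$ take all unions of branches. We maintain:
\begin{enumerate}
\item[$(*)_\gamma$] Let $y\in U$ have length at most $\gamma$, let $d\subseteq\mu$ be small and disjoint from its range, and let $\mathcal G\subseteq\bigcup_{\lambda\ge\gamma}\mathcal F_\lambda$ be small. Then $y$ has an extension $y'\in U(\gamma)$ with range disjoint from $d$ such that no $z$ with $y\subsetneq z\subseteq y'$ is in $\bigcup\mathcal G$.
\end{enumerate}
At the levels just described this follows from the earlier instances, since by (1) nothing is forbidden at successor levels or at levels of small cofinality.

Let $\cf(\gamma)=\mu$, and list $\mathcal F_\gamma$ as $\{F_j:j<\mu\}$. For each triple $(y,d,\mathcal G)$ as in $(*)_\gamma$, with $y$ shorter than $\gamma$ and $\mathcal G\subseteq\mathcal F_\gamma$, we put one node on level $\gamma$. Build a continuous chain $\langle y_j:j<\mu\rangle$ from $y$, with lengths cofinal in $\gamma$. Along with it choose clubs $D_j\subseteq\mu$ disjoint from the range of $y_j$, and a continuous increasing sequence of ordinals $\nu_j<\mu$. For nonlimit $j$ take $\nu_j\in\bigcap_{k\le j}D_k$. Then $\nu_j$ is outside the range of $y_j$ for limit $j$ too. Obtain $y_{j+1}$ from an earlier instance of $(*)$, using $d\cup\{\nu_k:k\le j\}$ and $\mathcal G\cup\{F_k:k\le j\}$. The range of $\bigcup_j y_j$ misses the club of the $\nu_j$, and this node eventually avoids each $F_j$. There are at most $\mu$ triples.

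To verify $(*)_\gamma$ for general $\mathcal G$, first pass to an immediate successor of $y$ which avoids $d$ and is below no member of $\bigcup\mathcal G$ of length $\gamma$. Then use an earlier instance of $(*)$ to get above the bounds given by (2). One of the nodes just built now works.
\end{proof}

\begin{proposition}\label{fast}
Let $\mathcal E$ be a family of clubs of $\kappa$ such that $\{E\cap\lambda:\lambda\in E\in\mathcal E\}$ has size at most $\mu$ for each $\lambda<\kappa$. Then there is a club $C$ such that $C\setminus E$ is bounded for all $E\in\mathcal E$.
\end{proposition}

\begin{proof}
Fix a standard tree $T$. Since $2^\mu=\kappa$, we can list $H(\kappa)$ as $\{z_\xi:\xi<\kappa\}$. For $\gamma<\kappa$, list $\{z_\xi:\xi\le\gamma\}$ as $\{z_{\gamma,i}:i<\mu\}$.

Let $\lambda$ be a limit point of $E\in\mathcal E$ of cofinality $\mu$, let $i<\mu$, and let $x\in T(\lambda)$. Define $F(E\cap\lambda,i,x)$ as the set of all $z_{\gamma',i}(x\res\delta)$ such that $\gamma<\gamma'$ are consecutive in $E\cap\lambda$, $\gamma<\delta<\gamma'$, $\cf(\delta)=\mu$, and $z_{\gamma',i}$ is a function from $T(\delta)$ to ${}^\delta\mu$. Let $\mathcal F_\lambda$ be the family of these sets. Each gap of $E$ contributes at most one sequence, so the hypotheses of Lemma \ref{evade} hold. Let $U$ be the resulting tree, and let $f:T\res D\to U\res D$ be an isomorphism, where $D$ is club.

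Let $C$ be the club of nonzero $\eta$ such that for cofinally many $\delta\in D\cap\eta$ of cofinality $\mu$, $f\res T(\delta)\in\{z_\xi:\xi<\eta\}$. Suppose that $C\setminus E$ is unbounded. Then unboundedly many gaps $(\gamma,\gamma')$ of $E$ contain a $\delta$ of cofinality $\mu$ such that $f\res T(\delta)=z_{\gamma',i}$ for some $i<\mu$. A single $i$ works for unboundedly many gaps. Let $\lambda$ be a limit of these gaps of cofinality $\mu$, and let $x\in T(\lambda)$. Cofinally many initial segments of $f(x)$ are in $F(E\cap\lambda,i,x)$, a contradiction.
\end{proof}

\section{The lower bound}

Relations on ordinals are coded as sets of ordinals by G\"odel pairing. The join $A\oplus X$ puts $A$ on the even ordinals and $X$ on the odd ordinals. For $A\subseteq\kappa$, let $\Reg(A)$ be the set of $\lambda\in(\mu,\kappa)$ which are regular cardinals in $L[A\cap\lambda]$.

\begin{lemma}
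Each $\Reg(A)$ is stationary. In particular $\kappa$ is inaccessible in $L$.
\end{lemma}

\begin{proof}
Suppose that a club $C$ misses $\Reg(A)$. We may assume that its members are above $\mu$ and closed under addition. Let $B=A\oplus X$, where for each $\gamma\in C\cup\{0\}$, the part of $X$ in $[\gamma,\gamma+\mu)$ codes a well-ordering of $\mu$ whose type is the next point of $C$. By (F4) and Corollary \ref{special}, there is a least $\delta<\kappa$ which has size greater than $\mu$ in $L[B\cap\delta]$. It is the successor of $\mu$ there, so $\delta\in\Reg(A)$. Thus $\delta$ lies in a gap of $C$. But the code at the bottom of that gap collapses $\delta$ in $L[B\cap\delta]$.
\end{proof}

In this section ``almost all'' refers to the filter generated by the clubs and the sets $\Reg(A)$. It is proper and normal, since $\kappa$ subsets of $\kappa$ can be coded into one. Almost all $\lambda$ are inaccessible in $L$.

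Let $\sigma$ be a formula, $\lambda$ a limit ordinal, and $a\subseteq\lambda$. Let $M_\sigma(\lambda,a)$ be the least $L_\eta[a]$ with $\eta>\lambda$ which satisfies $\mathsf{ZFC}^-$ and $\sigma(\lambda,a)$, if there is one. In that case let $E_\sigma(\lambda,a)$ be the set of $\delta<\lambda$ such that the Skolem hull of $\delta\cup\{\lambda,a\}$ in this model meets $\lambda$ in $\delta$. This set is closed in $\lambda$, and it is club if $\lambda$ is regular and uncountable in $L[a]$. We need two facts.
\begin{enumerate}
\item[(M1)] If $\delta\in E_\sigma(\lambda,a)$, then the hull collapses to $M_\sigma(\delta,a\cap\delta)$, and $E_\sigma(\delta,a\cap\delta)=E_\sigma(\lambda,a)\cap\delta$.
\item[(M2)] Let $Y\subseteq\lambda$ be unbounded, with $\lambda$ regular and uncountable in $L[a,Y]$. Suppose that for all $\delta<\delta'$ in $Y$, $E_\sigma(\delta',a\cap\delta')$ is defined and contains $\delta$. Then $M_\sigma(\lambda,a)$ exists.
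\end{enumerate}
The first is condensation, together with the fact that minimality is first order. For the second, the inverses of the collapsing maps form a commuting system of elementary embeddings in $L[a,Y]$. Its direct limit is well-founded, and is a level of $L[a]$ satisfying $\mathsf{ZFC}^-$ and $\sigma(\lambda,a)$.

The next lemma adapts Jensen's analysis of weak compactness in $L$ \cite{J}.

\begin{lemma}\label{reflect}
If $M_\sigma(\kappa,A)$ does not exist, then for almost all $\lambda$, $M_\sigma(\lambda,A\cap\lambda)$ does not exist.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $\lambda<\kappa$ for which the model exists, and write $E_\lambda:=E_\sigma(\lambda,A\cap\lambda)$. We may assume that $Z$ is unbounded. Fix a $\kappa$-Aronszajn tree $S\subseteq{}^{<\kappa}\mu$ and nodes $w_\gamma\in S(\gamma)$. For $\lambda\in Z$, let $s_\lambda$ be the sequence of length $\lambda$ which has stars on $E_\lambda$, and a copy of $w_\gamma$ on each maximal interval of type $\gamma$ disjoint from $E_\lambda$. By (M1), $s_\lambda\res\delta=s_\delta$ for $\delta\in E_\lambda$.

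An initial segment of some $s_\lambda$ has one of the forms $w$, $s_\delta$, or $s_\delta{}^\frown{*}^\frown w$, with $w\in S$. So these initial segments form a $\kappa$-tree. A cofinal branch would have unboundedly many stars, as $S$ is Aronszajn, and then $M_\sigma(\kappa,A)$ would exist by (M2). So the tree is special, by Corollary \ref{special}. This gives $k:Z\to\mu$ which is injective on each $E_\lambda$. Let $B$ code $A$ and $k$. If $\lambda\in Z\cap\Reg(B)$, then in $L[B\cap\lambda]$ the club $E_\lambda$ injects into $\mu$, which is absurd.
\end{proof}

Consider properties $P(\lambda,X)$, where $\lambda\le\kappa$ and $X$ is a tuple, of fixed finite length, of constructible subsets of $\lambda$. Two properties are \emph{equivalent} if they agree on all $X$, both for $\lambda=\kappa$ and for almost all $\lambda$. A property is \emph{elementary} if for some $A\subseteq\kappa$ it is equivalent to a first order statement about $\lambda$ with its ordering, pairing, $A\cap\lambda$, and $X$. It is \emph{$\Sigma_1$} if for some $A\subseteq\kappa$ and some $\Sigma_1$ formula $\sigma$ it is equivalent to $L[A\cap\lambda]\models\sigma(\lambda,(A\cap\lambda)\oplus X)$. In both cases $A$ need not be constructible.

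\begin{proposition}\label{elim}
Every $\Sigma_1$ property is elementary.
\end{proposition}

\begin{proof}
Fix $A$ and $\sigma$, and treat $X$ as a single set by taking joins. Write $M(\lambda,X)$ and $E(\lambda,X)$ for $M_\sigma$ and $E_\sigma$ at $(\lambda,(A\cap\lambda)\oplus X)$. By L\'evy absoluteness, the given property is equivalent to the existence of $M(\lambda,X)$.

Each $\delta<\kappa$ has at most $\mu$ constructible subsets. So by (M1), Proposition \ref{fast} applies to the family of all clubs $E(\kappa,X)$ with $X\in L$. Let $C$ be the resulting club. Let $P(\lambda,X)$ say that for all large enough $\delta<\delta'$ in $C\cap\lambda$, $E(\delta',X\cap\delta')$ is defined and contains $\delta$.

This property is elementary. To see this, let $\langle x_\xi:\xi<\kappa\rangle$ list the bounded constructible subsets of $\kappa$ in the order of $L$. Let $B$ code $A$, $C$, this list, and the set of all $(\delta,\delta',\xi)$ with $\delta\in E(\delta',x_\xi)$. Then $P$ is first order in $B\cap\lambda$ and $X$ at every uncountable cardinal $\lambda\le\kappa$ of $L$.

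By (M2), $P(\lambda,X)$ implies that $M(\lambda,X)$ exists, both for $\lambda=\kappa$ and for the limit points of $C$ in $\Reg(B)$. At $\kappa$ the converse holds, by the choice of $C$. The statement that the converse fails at $\lambda$ for some constructible $X$ is a $\Sigma_1$ statement $\tau(\lambda,B\cap\lambda)$. If true, it is true in $L[B\cap\lambda]$, and then $M_\tau(\lambda,B\cap\lambda)$ exists. Since $M_\tau(\kappa,B)$ does not exist, Lemma \ref{reflect} shows that the converse holds at almost all $\lambda$.
\end{proof}

Hence the elementary properties are closed under connectives and under quantification over constructible subsets of $\lambda$. Moreover, if $P_i$ is elementary for each $i<\kappa$, then so is ``$P_i(\lambda,X)$ for some $i<\lambda$''. For after coding the $\kappa$ formulas and parameters into one set, this property is $\Sigma_1$, by the normality of the filter.

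\begin{proof}[Proof of the second half of Theorem B]
In $L$, fix $\psi$, $y$, and a chain $\langle N_\lambda:\lambda<\kappa\rangle$ as in Definition \ref{hyper}. Its union $N_\kappa$ is transitive. For $\lambda=\kappa$ and for suitable $\lambda$, let $\pi_\lambda$ be the collapse of $N_\lambda$, and let $R^\lambda$ be $R^\lambda_{\psi,\pi_\lambda(y)}$ as computed in $L$.

Each constructible $X\subseteq\lambda$ codes a set $[X]\in H(\lambda^+)^L$ by the Mostowski collapse, with value $\emptyset$ if $X$ is not a well-founded code. The properties $[X]\in[Y]$ and $[X]=[Y]$ are $\Sigma_1$, and so elementary. Each $z\in N_\kappa$ has a code $Z\in N_\kappa$, and $[Z\cap\lambda]=\pi_\lambda(z)$ for almost all $\lambda$.

We show by induction on $\xi\in N_\kappa$ that the property
$$
P_\xi(\lambda,X):\quad(\pi_\lambda(\xi),[X])\in R^\lambda
$$
is elementary. If $\xi>0$, list it in $N_\kappa$ as $\{\eta_i:i<\kappa\}$, with codes $Z_i$. The property ``$[X]\in\pi_\lambda(\xi)$ and $([X],[Y])\in R^\lambda$'' is equivalent to ``for some $i<\lambda$, $[X]=[Z_i\cap\lambda]$ and $P_{\eta_i}(\lambda,Y)$''. So it is elementary. Now $P_\xi$ is built from this property, the two atomic properties above, and codes for $\xi$ and $y$, using connectives and quantifiers over constructible subsets of $\lambda$. This completes the induction.

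First order statements about a structure on $\kappa$ reflect to a club. So if $Z\in N_\kappa$ codes $z$, then $P_\xi(\kappa,Z)\iff P_\xi(\lambda,Z\cap\lambda)$ for almost all $\lambda$. By normality, almost all $\lambda$ satisfy
$$
(\xi,z)\in R^\kappa\iff(\pi_\lambda(\xi),\pi_\lambda(z))\in R^\lambda
$$
for all $\xi,z\in N_\lambda$. The set of suitable $\lambda$ with this property is constructible and stationary. Thus $\kappa$ is hyperindescribable in $L$.
\end{proof}

\end{document}
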